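\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Small kernels in constrained interpolation]{Kernels of small size in
constrained Nevanlinna-Pick interpolation for matrix-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

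\begin{abstract}
Ball-Bolotnikov-ter Horst showed that Nevanlinna-Pick interpolation of
$k\times k$ data under the constraint $F'(0)=0$ is governed by a family of
$k\times k$ kernels. We extend their theorem to kernels of any size $r\le k$,
in every algebra $\C+BH^\infty$ with $B$ inner. Kernels of size $r$ determine
the least norm of an interpolant up to a factor $1+O(1-r/k)$, and this order
is optimal for all $r$ and $k$ as soon as $B$ has two zeros. In particular,
scalar kernels suffice up to an absolute constant, whose best value we
locate between $3$ and $3.32$. For kernels of size $\deg B+1$ the best
constant is exactly $2$. For the constraint $F'(0)=0$, four scalar kernels
already give the factor $2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a data set
\begin{equation}\label{data}
\fD:\ (z_1,W_1),\dots,(z_n,W_n)
\end{equation}
with distinct nodes $z_j$ in the unit disk $\D$ and values
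$W_j\in\C^{k\times k}$. By the matrix form of Pick's theorem, the conditions
\begin{equation}\label{int}
F(z_j)=W_j\quad\text{for}\quad j=1,\dots,n
\end{equation}
can be met by a holomorphic $F$ with $\|F\|_\infty\le1$ exactly when
$[(I-W_iW_j^*)/(1-z_i\overline z_j)]$ is positive semidefinite. Thus one scalar
kernel serves for every $k$.

Davidson-Paulsen-Raghupathi-Singh \cite{DPRS} discovered that this changes
once the interpolant must satisfy $F'(0)=0$. Their constraint is the case
$B(z)=z^2$ of the following problem. Let $B$ be a nonconstant inner function,
put $H^\infty_B=\C+BH^\infty$, and assume throughout that $B(z_j)\ne0$ for all $j$.

\medskip
{\bf MCNP:} {\em Find $F\in(H^\infty_B)^{k\times k}$ with $\|F\|_\infty\le1$
which satisfies \eqref{int}.}
\medskip

We write $\nu(\fD)$ for the least norm of a function in
$(H_B^\infty)^{k\times k}$ satisfying \eqref{int}. By a {\em kernel of size $r$}
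we mean the $r\times r$ reproducing kernel $K$ of a closed subspace $\cM$ with
$B(H^2)^r\subset\cM\subset(H^2)^r$. Each such kernel gives a necessary
condition for solvability, namely
\begin{equation}\label{pick}
\big[(I_k-W_iW_j^*)\otimes K(z_i,z_j)\big]_{i,j=1}^n\ge0.
\end{equation}
For $B=z^2$ the kernels of size $r$ are the transposes of
\begin{equation}\label{Kab}
K^{\alpha,\beta}(z,w)=(\alpha+w\beta)^*(\alpha+z\beta)
+\frac{z^2\overline w^2}{1-z\overline w}I_r,
\end{equation}
where $\alpha$ and $\beta$ have $r$ columns and $\alpha\alpha^*+\beta\beta^*=I$.

Scalar kernels suffice when $k=1$, by \cite{DPRS} for $B=z^2$ and by
Raghupathi \cite{Ra} in general. Both papers show that they can fail for
matrix data. The remedy is the main theorem of Ball-Bolotnikov-ter Horst
\cite[Theorem 1.3]{BBH}, proved there for $B=z^2$ and extended to general
subalgebras of $H^\infty$ by Davidson-Hamilton \cite{DH}; see also \cite{DS,BS}.

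\begin{theorem}\label{T:old}
The problem {\bf MCNP} is solvable if and only if \eqref{pick} holds for all
kernels of size $k$.
\end{theorem}

Here the kernels grow with the data. Further evidence that matrix kernels are
needed was given by Davidson-Shamovich \cite{DS}, and Ben Ayun-Shamovich
\cite{BS} found constrained four-point problems with infinite-dimensional
$C^*$-envelope. These results do not say how much is lost by using smaller
kernels, or whether the loss stays bounded as $k\to\infty$. We answer these
questions.

Let $\nu_r(\fD)$ be the least $t\ge0$ such that \eqref{pick}, with $t^2I_k$ in
place of $I_k$, holds for all kernels of size $r$. Let $\gamma_B(k,r)$ be the
supremum of $\nu(\fD)/\nu_r(\fD)$ over all nonzero $k\times k$ data sets.
Theorem \ref{T:old} says that $\gamma_B(k,k)=1$. It is the case $r=k$ of our
first result, in which
\[
\kappa=2+\coth1=3.313\ldots
\]

\begin{theorem}\label{T:1}
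Let $1\le r\le k$. If \eqref{pick} holds for all kernels of size $r$, then
there is an $F\in(H_B^\infty)^{k\times k}$ satisfying \eqref{int} with
\begin{equation}\label{upper}
\|F\|_\infty\le\min\big\{\kappa,\sqrt{k/r}\big\}\le1+3(1-r/k).
\end{equation}
\end{theorem}

The order $1-r/k$ is correct in the whole range.

\begin{theorem}\label{T:2}
Suppose that $B$ has at least two zeros, counted with multiplicity. Then there
is a $c_B>0$ such that
\[
\gamma_B(k,r)\ge1+c_B(1-r/k)\quad\text{for all}\quad1\le r\le k.
\]
For $B=z^2$ this bound is realized on the eight nodes $\frac12e^{2\pi ij/8}$.
\end{theorem}

So for these algebras, kernels of size $r$ give an asymptotically exact
criterion if and only if $r/k\to1$. In several situations the constant
$\kappa$ can be lowered, and in two of them we find its best value. We denote
by $\Theta$ the Blaschke product with simple zeros at the nodes.

\begin{theorem}\label{T:3}
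Each of the following conditions implies $\nu(\fD)\le2$.
\begin{enumerate}
\item $B$ is a Blaschke product of degree two, and \eqref{pick} holds for four
specific scalar kernels, which depend only on $B$ and the nodes.
\item $\Theta\in H_B^\infty$, and \eqref{pick} holds for all scalar kernels.
\item $B$ is a Blaschke product of finite degree $d$, and \eqref{pick} holds
for all kernels of size $d+1$.
\end{enumerate}
The constant $2$ is optimal in {\rm(2)} and {\rm(3)}. In fact, for each $\eta>0$
there are a finite Blaschke product $B$, nodes with $\Theta\in H^\infty_B$, and
a constant $C$ such that, whenever $k\ge Cr$, some nonzero $k\times k$ data
set on these nodes has $\nu(\fD)\ge(2-\eta)\nu_r(\fD)$.
\end{theorem}

It is natural to guess that the hypothesis on $\Theta$ in (2) can be dropped.
This is false, even if scalar kernels are replaced by kernels of any fixed size.

\begin{theorem}\label{T:4}
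For every $r\ge1$ we have $\sup_{d,k}\gamma_{z^d}(k,r)\ge3$.
\end{theorem}

Hence $3\le\sup_{B,k}\gamma_B(k,r)\le\kappa$ for every $r$. We do not know the
exact value of this supremum, nor that of $\sup_k\gamma_{z^2}(k,1)$.

We use the duality method of Sarason \cite{Sa}, as do \cite{DPRS,BBH}. It
reduces the bound $\kappa$ to a distance estimate for the space
$\C^{k\times k}\otimes V$, where $V$ is a single operator. Estimates of this
kind with an absolute constant are due to Davidson-Levene \cite{DL}, and
averaging over symmetries is a familiar way to obtain them (see \cite{Ro}). We
give a direct proof with the constant $\kappa$. The lower bounds in Theorems
\ref{T:2} and \ref{T:3} use the quantum expanders of Hastings \cite{Ha}; the
idea that expanders obstruct the testing of norms on small matrices is
Pisier's \cite{Pi}. The multiscale construction for Theorem \ref{T:4} is
inspired by the examples of Nazarov-Pisier-Treil-Volberg \cite{NPTV}.

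Section \ref{S:1} sets up the duality and proves Theorem \ref{T:1}. Theorems
\ref{T:2}, \ref{T:3} and \ref{T:4} are proved in Sections \ref{S:2}, \ref{S:3}
and \ref{S:4}. Non-square and operator data, and more general kernels, are
discussed at the end of Section \ref{S:3}.

\section{Proof of Theorem \ref{T:1}}\label{S:1}

\subsection{Preliminaries}
For a matrix, $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|$ the operator
norm. For a matrix function, $\|h\|_p^p=\int_\T\|h(z)\|_p^p\,dm$, where $dm$ is
normalized arc length. We write $\rank h\le r$ if $\rank h(z)\le r$ on $\D$.
The matrix Riesz factorization theorem (\cite[Theorem 4]{Sa}; see also
\cite[Theorem 2.1]{BBH}) says that any $h\in(H^1)^{k\times k}$ with
$\rank h\le r$ can be written as
\begin{equation}\label{riesz}
h=xy,\quad x\in(H^2)^{k\times r},\quad y\in(H^2)^{r\times k},\quad
\|x\|_2^2=\|y\|_2^2=\|h\|_1 .
\end{equation}

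Let $L$ be a bounded functional on $H^1$, applied to matrices entrywise, and let
$\Lambda$ be a bounded functional on $(H^1)^{k\times k}$. We set
\begin{equation}\label{nuL}
\nu_r(L,\Lambda)=\sup\{|\Lambda(h)|:\ \|h\|_1\le1,\ \rank h\le r,\ L(h)=0\}.
\end{equation}
Given $\fD$, use Lagrange interpolation to choose $F\in(H_B^\infty)^{k\times k}$
satisfying \eqref{int} and $\psi\in1+BH^\infty$ vanishing at the nodes. Define
\begin{equation}\label{LL}
L(h)=\frac1{2\pi i}\int_\T\frac{\psi h}{B\Theta}\,dz,\qquad
\Lambda(h)=\frac1{2\pi i}\int_\T\frac{\tr(Fh)}{B\Theta}\,dz .
\end{equation}

\begin{proposition}\label{P:dual}
For the functionals \eqref{LL} we have $\nu(\fD)=\nu_k(L,\Lambda)$, and
$\nu_r(\fD)=\nu_r(L,\Lambda)$ for all $r\ge1$.
\end{proposition}

\begin{proof}
The interpolants are the functions $F+X\psi+B\Theta G$ with
$X\in\C^{k\times k}$ and $G\in(H^\infty)^{k\times k}$. By the Hahn-Banach
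theorem, the norm of $\Lambda$ on $\ker L$ is the least norm of
$h\mapsto\Lambda(h)+\tr XL(h)$ over all $X$. By $L^1$-$L^\infty$ duality, this
equals $\min_{X,G}\|F+X\psi+B\Theta G\|_\infty$. The first identity follows.

Let $K$ be the kernel of $\cM$. The functions in $\cM$ vanishing at the nodes
form the subspace $\cM_0=\psi\cM+B\Theta(H^2)^r$. Condition \eqref{pick} with
$t^2I_k$ says that the compression of multiplication by $F\otimes I_r$ to
$\C^k\otimes(\cM\ominus\cM_0)$ has norm at most $t$. Identify
$\C^k\otimes\C^r$ with $\C^{k\times r}$. Since $\cM$ and $\cM_0$ are invariant
under $H_B^\infty$, this norm is the supremum of $|\langle Fx,g\rangle|$ over
unit vectors $x\in\C^k\otimes\cM$ and $g\in(L^2)^{k\times r}$ with
$g\perp\C^k\otimes\cM_0$.

Orthogonality to $B\Theta(H^2)^{k\times r}$ means that
$g^*=z\overline{B\Theta}\,y$ with $y\in(H^2)^{r\times k}$. In that case
\[
\langle Fx,g\rangle=\Lambda(xy),\qquad\langle X\psi x,g\rangle=\tr XL(xy).
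\]
Thus every pair $(x,g)$ as above has $L(xy)=0$, and
$\nu_r(\fD)\le\nu_r(L,\Lambda)$. Conversely, let $L(h)=0$, factor $h$ as in
\eqref{riesz}, and let $\cM$ be spanned by $B(H^2)^r$ and the rows of $x$. Then
the function $g$ attached to $y$ is orthogonal to $\C^k\otimes\cM_0$. This gives
the opposite inequality.
\end{proof}

\begin{remark}
Let $B=z^2$ and $r=k$. In the last step, $\cM\ominus z^2(H^2)^k$ only has to
contain $k$ given vectors and to satisfy $k$ linear conditions, inside a space
of dimension $2k$. It can therefore be taken of dimension $k$. So square
matrices $\alpha,\beta$ suffice in \eqref{Kab}, with $\alpha$ invertible by
continuity. These kernels belong to the family used in \cite{BBH}, and we
recover the theorem in the form stated there.
\end{remark}

\begin{lemma}\label{L:limit}
Let $L\ne0$ and $\Lambda$ depend only on finitely many values and derivatives
at points of $\D$. If $L_j\to L$ and $\Lambda_j\to\Lambda$ in norm, then
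\[
\limsup\nu_r(L_j,\Lambda_j)\le\nu_r(L,\Lambda)\quad\text{and}\quad
\lim\nu_k(L_j,\Lambda_j)=\nu_k(L,\Lambda).
\]
\end{lemma}

\begin{proof}
A sequence of nearly extremal functions in \eqref{nuL} has a locally uniformly
convergent subsequence. Its limit $h$ satisfies $\|h\|_1\le1$, $\rank h\le r$ and
$L(h)=0$, which proves the inequality. Next fix a scalar $f$ with $L(f)=1$. If
$L(h)=0$, then $h-L_j(h)f/L_j(f)$ lies in $\ker L_j$ and tends to $h$. This gives
the matching lower bound when $r=k$.
\end{proof}

\subsection{A distance estimate}
An operator $R$ and its ampliation $I_k\otimes R$ are denoted by the same
letter. We consider operators $V$ on a Hilbert space $\cH$ and $\Gamma$ on
$\C^k\otimes\cH$ such that
\begin{equation}\label{test}
|\langle\Gamma Rx,\wt Ry\rangle|\le\|Rx\|\,\|\wt Ry\|\quad
\text{for all $x,y$, whenever }\wt R^*VR=0.
\end{equation}

\begin{lemma}\label{L:dist}
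If \eqref{test} holds and $\dim\cH<\infty$, then
$\|\Gamma-X\otimes V\|\le\kappa$ for some $X\in\C^{k\times k}$. If $V$ is a
multiple of a partial isometry, then $\kappa$ can be replaced by $2$.
\end{lemma}

\begin{proof}
The case $V=0$ is trivial. By scaling $V$ and using its singular value
decomposition, we may assume that $V=\diag(v_j)$ with $1=v_1\ge v_2\ge\dots\ge0$.
Write $\Gamma=[\Gamma_{ij}]$ with $k\times k$ blocks. For $i\ne j$, the vectors
$\xi_\pm=\sqrt{v_j}\,e_i\pm\sqrt{v_i}\,e_j$ satisfy $\xi_\mp^*V\xi_\pm=0$.
Averaging $\xi_\mp^*\Gamma\xi_\pm$ over the two signs gives
\begin{equation}\label{pair}
\|v_j\Gamma_{ii}-v_i\Gamma_{jj}\|\le v_i+v_j .
\end{equation}

Fix $0<t\le1$. Let $d$ be the number of indices with $v_j\ge t$, and put
\[
V_0=\diag(v_1,\dots,v_d),\qquad X_t=\frac1d\sum_{i=1}^d v_i^{-1}\Gamma_{ii}.
\]
Choose a random Hermitian unitary $d\times d$ matrix $S_0$ whose law is
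invariant under unitary conjugation and under change of sign, with
$\E(\tr S_0)^2=1$. (Use trace $\pm1$ for odd $d$, and a mixture of traces $0$ and
$\pm2$ for even $d$.) The map $Y\mapsto\E\,S_0YS_0$ fixes $I$ and acts as a
scalar on the traceless matrices, by Schur's lemma. Its trace is
$\E(\tr S_0)^2=1$. Hence $\E\,S_0YS_0=d^{-1}(\tr Y)I$. Now let
\[
S=V_0^{-1/2}S_0V_0^{1/2}\oplus\diag(\eps_j)_{j>d},
\]
where $\eps_j=0$ if $v_j=0$ and the other $\eps_j$ are fair signs, independent
of each other and of $S_0$. Then $VS=S^*V$ and $S^*VS=V$, so that
$(I-S)^*V(I+S)=0$. Moreover,
\begin{align*}
\E\,(I-S)^*\Gamma(I+S)&=\Gamma-\big((X_t\otimes V_0)\oplus
\diag(\eps_j^2\Gamma_{jj})\big),\\
\E\,(I\pm S)^*(I\pm S)&\le I+\big(t^{-1}V_0\oplus\diag(\eps_j^2)\big).
\end{align*}
By \eqref{pair}, $\|\Gamma_{jj}-v_jX_t\|\le1+v_j/t$ for $j>d$. Combining these
facts with \eqref{test} yields
\begin{equation}\label{Dt}
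2\,|\langle(\Gamma-X_t\otimes V)x,y\rangle|\le
\langle D_tx,x\rangle+\langle D_ty,y\rangle,
\end{equation}
where $D_t=\diag\big(1+v_j/t+2\cdot{\bf1}_{\{0<v_j<t\}}\big)$.

If $V$ is a partial isometry, then $D_1\le2I$ and we take $X=X_1$. In general we
average \eqref{Dt} over $t$ uniformly distributed on $[e^{-2},1]$. The mean of
the $j$th entry of $D_t$ is at most
\[
1+\frac{2v_j}{1-e^{-2}}+\frac{2(1-v_j)}{1-e^{-2}}=\kappa,
\]
so the mean of $X_t$ is the required matrix.
\end{proof}

To apply the lemma, write $y^\sharp(z)=y(\overline z)^*$ and define Hankel
operators $V$ on $H^2$ and $\Gamma$ on $\C^k\otimes H^2$ by
\begin{equation}\label{hankel}
\langle Vf,g^\sharp\rangle=L(fg),\qquad
\langle\Gamma x,y^\sharp\rangle=\Lambda(xy),
\end{equation}
where $x$ is a column and $y$ a row. Then
$\|Vf\|=\operatorname{dist}(\psi f,B\Theta H^2)$, so $\ker V=BH^2$. By
Proposition \ref{P:dual}, the condition $\nu_1(\fD)\le1$ implies \eqref{test}.

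\begin{proof}[Proof of Theorem \ref{T:1}]
Assume that $\nu_r(\fD)\le1$, so that also $\nu_1(\fD)\le1$. Let $L(h)=0$ and
$\|h\|_1=1$. By \eqref{riesz}, $h=\sum_{a=1}^kx_ay_a$ with columns $x_a$ and rows
$y_a$ satisfying $\sum\|x_a\|_2^2=\sum\|y_a\|_2^2=1$. For every $X$,
\begin{equation}\label{sum}
\Lambda(h)=\sum_a\langle(\Gamma-X\otimes V)x_a,y_a^\sharp\rangle .
\end{equation}
Choose finite-dimensional subspaces $\cH_1$ and $\cH_2$ of equal dimension
containing the entries of the $x_a$ and of the $y_a^\sharp$, respectively.
Condition \eqref{test} passes to the compressions acting from $\cH_1$ to
$\cH_2$. Lemma \ref{L:dist} therefore gives $|\Lambda(h)|\le\kappa$.

Next let $P_1,\dots,P_k$ be the projections onto $r$ cyclically consecutive
coordinates, so that $\sum P_j=rI$. Each $hP_j$ has rank at most $r$ and lies in
$\ker L$. By concavity of $Y\mapsto\tr Y^{1/2}$,
\[
|\Lambda(h)|\le\frac1r\sum_{j=1}^k\int_\T\tr(hP_jh^*)^{1/2}dm
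\le\frac kr\int_\T\tr\Big(\frac rk\,hh^*\Big)^{1/2}dm=\sqrt{k/r}.
\]
Thus $\nu(\fD)\le s:=\min\{\kappa,\sqrt{k/r}\}$. Finally,
$s-1=\frac{s^2}{s+1}(1-s^{-2})\le3(1-r/k)$.
\end{proof}

\section{Proof of Theorem \ref{T:2}}\label{S:2}

\subsection{Preliminaries}
Let $Z^\circ$ denote the traceless part of a square matrix $Z$. Hastings
\cite{Ha} proved that, for $N\ge2$ independent Haar unitaries
$T_t\in\C^{m\times m}$, the map $Z\mapsto\sum_t(T_tZT_t^*+T_t^*ZT_t)$ has norm
tending in probability to $2\sqrt{2N-1}$ on the Hilbert space of traceless
matrices as $m\to\infty$. So for every $N\ge2$ and all large $m$ there are
unitaries with
\begin{equation}\label{hastings}
\Big\|\sum_{t=1}^N(T_tZ^\circ T_t^*+T_t^*Z^\circ T_t)\Big\|_2
\le\sqrt{8N-2}\,\|Z^\circ\|_2\quad\text{for all }Z.
\end{equation}

It follows that there is a $c_0>0$ such that for every $k$ one can find
traceless Hermitian contractions $A_1,A_2\in\C^{k\times k}$ with
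\begin{equation}\label{gap}
\|[A_1+iA_2,Z]\|_2\ge c_0\|Z^\circ\|_2\quad\text{for all }Z=Z^*.
\end{equation}
Indeed, the square of the left side is $\sum_t\|[A_t,Z]\|_2^2$. For large $k$
take $N=2$ in \eqref{hastings}, which gives
$\sum_t\|[T_t,Z]\|_2^2\ge(4-\sqrt{14})\|Z^\circ\|_2^2$. Write $T_t$ as a scalar
multiple of $e^{2\pi iA_t}$ and use $\|[T_t,Z]\|_2\le2\pi\|[A_t,Z]\|_2$. For the
finitely many remaining $k$, any irreducible pair will do.

If $\varphi$ is an automorphism of $\D$, the unitary
$f\mapsto\sqrt{\varphi'}\,f\circ\varphi$ shows that
$\gamma_{B\circ\varphi}=\gamma_B$. We may thus assume that $z^2-\lambda^2$
divides $B$ for some $0\le\lambda<1$. {\em In this section, the constants $c,C$
and those implied by $O(\cdot)$ depend only on $\lambda$.} For holomorphic $f$ let
\[
f_{[0]}=\sum_{j\ge0}\lambda^{2j}\wh f(2j),\qquad
f_{[1]}=\sum_{j\ge0}\lambda^{2j}\wh f(2j+1).
\]
Then $f\equiv f_{[0]}+zf_{[1]}$ modulo $z^2-\lambda^2$, and hence
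$(fg)_{[1]}=f_{[0]}g_{[1]}+f_{[1]}g_{[0]}$.

\begin{lemma}\label{L:poly}
For every $k$ there are $k\times k$ polynomials $U,\wt U$ of degree at most $7$
and a contraction $A$ such that
\begin{enumerate}
\item $U^*U=\wt U\wt U^*$ on $\T$, and $U-I$, $\wt U-I$ and $\wt U_{[0]}-I$ have
supremum norm at most $1/2$;
\item $U_{[0]}=I$, $U_{[1]}=A$ and $\wt U_{[1]}=-A\wt U_{[0]}$;
\item $\|[A,Z]\|_2\ge c\|Z^\circ\|_2$ for all Hermitian $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A traceless Hermitian matrix $Y$ equals $[a^*,a]$ for some $a$ with
$\|a\|^2\le2\|Y\|$. To see this, order its eigenvalues so that their partial sums
$s_j$ lie in $[0,2\|Y\|]$, and take the weighted shift with weights $\sqrt{s_j}$.
So we can choose $a,b$ of norm at most $C$ with
\[
(1-\lambda^2)[a^*,a]=-2A_1,\qquad(1+\lambda^2)[b^*,b]=-2A_2 .
\]
Put $q_1=(z^2-\lambda^2)(1+z)$, $q_2=z^4(z^2-\lambda^2)(1+iz)$ and $Q=q_1a+q_2b$.
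For a trigonometric polynomial $M$ let $M_+=\frac12\wh M(0)+\sum_{j>0}\wh M(j)z^j$.

If $|\omega|=1$, the coefficients of $z$ and $z^3$ in
$|(z^2-\lambda^2)(1+\omega z)|^2$ are $(1+\lambda^4)\omega-\lambda^2\overline\omega$
and $-\lambda^2\omega$. So the functional $M\mapsto(M_+)_{[1]}$ takes the values
$1-\lambda^2$ and $i(1+\lambda^2)$ on $|q_1|^2$ and $|q_2|^2$. On $\T$, the function
$\overline q_1q_2$ is a polynomial divisible by $z(z^2-\lambda^2)$, so the
functional vanishes on it and on its conjugate. Therefore
\begin{equation}\label{comm}
\big((Q^*Q-QQ^*)_+\big)_{[1]}=-2(A_1+iA_2).
\end{equation}

Let $\|M\|_W=\sum_j\|\wh M(j)\|$, fix a constant $C_0\ge2\|Q\|_W^2+1$, and let
$\eps>0$ be small. Consider the compact convex set of pairs $(A,R)$, with $A$ a
matrix and $R$ a polynomial of degree at most $7$, such that
$\|A\|,\|R\|_W\le C_0\eps^2$. For such a pair put
\[
Y=Az+\eps Q,\qquad M=Y^*Y-(Y+R)(Y+R)^* .
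\]
Then $M=\eps^2(Q^*Q-QQ^*)+O(\eps^3)$ in the norm $\|\cdot\|_W$. Hence, for small
$\eps$, the continuous map
\[
(A,R)\longmapsto\Big(-\tfrac12\big((M_+)_{[1]}+AR_{[0]}\big),\ M_+\Big)
\]
sends the set into itself. By Brouwer's theorem it has a fixed point. Set
$U=I+Y$ and $\wt U=U+R$. The equation $R+R^*=M$ is equivalent to
$U^*U=\wt U\wt U^*$, and the equation $2A+R_{[1]}+AR_{[0]}=0$ gives (2). By
\eqref{comm}, $A=\eps^2(A_1+iA_2)+O(\eps^3)$ in operator norm. If $\eps$ is small
enough in terms of $\lambda$, the required norm bounds hold and (3) follows from
\eqref{gap}.
\end{proof}

\subsection{Stability of an extremal problem}
Choose $0<\rho\le1/2$ so that $B$ has no zero of modulus $\rho$. Put
\[
q=1-\rho^8z^8,\qquad G=U/q,\qquad\wt G=\wt U/q,\qquad\Phi=\wt G^*G^{-1}.
\]
By Lemma \ref{L:poly}(1), $\Phi$ is unitary on $\T$. Define
\[
L_*(h)=h_{[1]},\qquad\Lambda_*(h)=\int_\T\tr(\Phi h)\,dm .
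\]

\begin{proposition}\label{P:stab}
We have $\nu_k(L_*,\Lambda_*)=1$ and $\nu_r(L_*,\Lambda_*)\le1-c(1-r/k)$.
\end{proposition}

\begin{proof}
Clearly $\|\Lambda_*\|\le1$. Since $q$ is even, Lemma \ref{L:poly}(2) shows that
$h=G\wt G$ has $h_{[1]}=0$. Also
$\Lambda_*(h)=\|\wt G\|_2^2=\|G\|_2\|\wt G\|_2\ge\|h\|_1$. This proves the first claim.

Now let $x\in(H^2)^{k\times r}$ and $y\in(H^2)^{r\times k}$ be unit vectors with
$(xy)_{[1]}=0$ and $\Lambda_*(xy)=1-\delta\ge0$. We must show that
$1-r/k\le C\delta$. Error terms below are measured in $\|\cdot\|_2$. We have
$\|\Phi x-y^*\|_2^2=2\delta$, and so
\[
G^{-1}x-(y\wt G^{-1})^*=O(\sqrt\delta).
\]
The first term is analytic and the second is co-analytic. With
$u=G(0)^{-1}x(0)\in\C^{k\times r}$ it follows that
\begin{equation}\label{near}
x=Gu+O(\sqrt\delta),\qquad y=u^*\wt G+O(\sqrt\delta).
\end{equation}
Because $x_{[0]}y_{[1]}+x_{[1]}y_{[0]}=0$, there is an orthogonal projection $P$
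on $\C^{2r}$ with
\[
\begin{bmatrix}x_{[0]}&x_{[1]}\end{bmatrix}(I-P)=0,\qquad
P\begin{bmatrix}y_{[1]}\\y_{[0]}\end{bmatrix}=0 .
\]
Put ${\bf u}=u\oplus u$. From \eqref{near} and Lemma \ref{L:poly} we get
\[
\begin{bmatrix}I&A\end{bmatrix}{\bf u}(I-P)=O(\sqrt\delta),\qquad
\begin{bmatrix}-A^*&I\end{bmatrix}{\bf u}P=O(\sqrt\delta).
\]
Let $P_A$ be the orthogonal projection onto the range of
$\begin{bmatrix}I&A\end{bmatrix}^*$. Then $I-P_A$ projects onto the range of
$\begin{bmatrix}-A^*&I\end{bmatrix}^*$, so $P_A{\bf u}(I-P)$ and
$(I-P_A){\bf u}P$ are $O(\sqrt\delta)$. Consequently
\[
(2P_A-I){\bf u}-{\bf u}(2P-I)=O(\sqrt\delta).
\]
We apply the Araki-Yamagami inequality
$\|(SS^*)^{1/2}-(TT^*)^{1/2}\|_2\le\sqrt2\,\|S-T\|_2$ from \cite{AY} to these two
matrices. With $Z=(uu^*)^{1/2}$ it gives $[P_A,Z\oplus Z]=O(\sqrt\delta)$.

The first block row of $P_A$ is $\begin{bmatrix}D&DA\end{bmatrix}$, where
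$D=(I+AA^*)^{-1}$. Hence
\[
[A,Z]=D^{-1}\big([DA,Z]-[D,Z]A\big)=O(\sqrt\delta).
\]
As $\rank Z\le r$, Lemma \ref{L:poly}(3) now yields
\[
(1-r/k)\|u\|_2^2\le\|Z\|_2^2-\frac{(\tr Z)^2}k=\|Z^\circ\|_2^2\le C\delta .
\]
Finally $1\le C(\|u\|_2^2+\delta)$ by \eqref{near}, and so $1-r/k\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Let $\Theta_0=(z^8-\rho^8)/q$. The function $\Psi=z^7\wt U^*U^{-1}$ on $\T$ belongs to
$(H^\infty)^{k\times k}$, and $z\overline\Theta_0\Psi=\Phi$. So if
$\Theta=\Theta_0\Theta_1$ and the data are the values of $F=B\Theta_1\Psi$, then
$\Lambda=\Lambda_*$ in \eqref{LL}. This functional depends only on the values of
$h$ at the zeros of $\Theta_0$.

If $B=z^2$, take $\rho=1/2$, $\Theta_1=1$ and $\psi=\Theta_0/\Theta_0(0)$. Then $L$
is a nonzero multiple of $L_*$, and Propositions \ref{P:dual} and \ref{P:stab}
finish the proof.

In general we add two nodes. For small $w\ne0$ the equation $B\Theta_0=w$ has
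distinct solutions $\zeta_1,\zeta_2$ tending to $\lambda,-\lambda$ as $w\to0$. Put
$\chi=(1-\overline\zeta_1z)(1-\overline\zeta_2z)$ and
$\Theta_1=(z-\zeta_1)(z-\zeta_2)/\chi$. Writing $\psi=1-Bg$ and taking residues gives
\[
L(h)=\frac1{2\pi i}\int_\T\frac h{B\Theta}\,dz-\sum_j\frac{h(z_j)}{B(z_j)\Theta'(z_j)} .
\]
The integral and the terms at the zeros of $\Theta_0$ remain bounded functionals
as $w\to0$. The two other terms of the sum add up to
\[
\frac1w\cdot\frac{(\chi h)(\zeta_1)-(\chi h)(\zeta_2)}{\zeta_1-\zeta_2}.
\]
Thus $-wL\to(1-\lambda^4)L_*$ in norm. By Lemma \ref{L:limit} and Proposition
\ref{P:stab}, $\gamma_B(k,r)\ge1+c(1-r/k)$.
\end{proof}

\section{Proof of Theorem \ref{T:3}}\label{S:3}

\subsection{Proof of the upper bounds}
Let $V$ and $\Gamma$ be as in \eqref{hankel}.

(1) Here $V$ has rank two. After scaling $V$, and composing $V$ and $\Gamma$ on
the left with a unitary of $H^2$, we have $V=v_1e_1e_1^*+v_2e_2e_2^*$. Here
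$e_1,e_2$ is an orthonormal basis of $H^2\ominus BH^2$, and $v_1,v_2>0$ have sum
$1$. The four kernels are those of the spaces $\C\xi\oplus BH^2$, with $\xi$ one of
\[
e_1,\qquad e_2,\qquad\xi_\pm=\sqrt{v_2}\,e_1\pm\sqrt{v_1}\,e_2 .
\]
By the proof of Proposition \ref{P:dual}, the hypothesis gives \eqref{test}
whenever the range of $R$ lies in one of these spaces. Let $P$ be the projection
onto $BH^2$, and consider the seven pairs $(\wt R,R)$ given by
\begin{gather*}
(e_1e_1^*+v_2P,\ e_2e_2^*+v_1P),\quad(e_2e_2^*+v_1P,\ e_1e_1^*+v_2P),\quad
\sqrt{2v_1v_2}\,(-P,P),\\
2^{-1/2}\big(\xi_\mp e_1^*+\sqrt{v_2}P,\ \xi_\pm e_1^*+\sqrt{v_2}P\big),\\
2^{-1/2}\big({\mp}\xi_\mp e_2^*+\sqrt{v_1}P,\ {\pm}\xi_\pm e_2^*+\sqrt{v_1}P\big).
\end{gather*}
Each satisfies $\wt R^*VR=0$. Multiplying out gives
\[
\sum\wt R^*\Gamma R=\Gamma-(\Gamma_{11}+\Gamma_{22})\otimes V,\qquad
\sum R^*R=\sum\wt R^*\wt R=2I .
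\]
By Cauchy-Schwarz the first sum has norm at most $2$, and \eqref{sum} gives
$\nu(\fD)\le2$.

(2) Write $\Theta=c+Bg$. Then $c\ne0$, since $B$ does not vanish at a node. With
$\psi=\Theta/c$ we get $\|cVf\|=\operatorname{dist}(f,BH^2)$, so $cV$ is a partial
isometry. In the proof of Theorem \ref{T:1} we may choose
$\cH_1=\cH_0\oplus\cH'$ and $\cH_2=V\cH_0\oplus\cH''$, with $\cH_0\perp\ker V$,
$\cH'\subset\ker V$ and $\cH''\subset\ker V^*$. The compression of $cV$ is then a
partial isometry, and the second part of Lemma \ref{L:dist} applies.

(3) Choose a scalar $f\in H^1$ with $L(f)=1$ and $\|L\|\,\|f\|_1\le1+\eta$. If
$L(h)=0$, use \eqref{riesz} to write $h=\sum h_a$ with $\rank h_a\le1$ and
$\sum\|h_a\|_1\le\|h\|_1$. Since $V$ has rank $d$, we have $\rank L(h_a)\le d$. Since
$L$ is represented by a function of supremum norm $\|L\|$, we also have
$\|L(h_a)\|_1\le\|L\|\,\|h_a\|_1$. The functions $h_a-L(h_a)f$ lie in $\ker L$,
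have rank at most $d+1$, and add up to $h$. Hence
$|\Lambda(h)|\le(2+\eta)\|h\|_1$, and we let $\eta\to0$. \qed

\subsection{Proof of optimality}

\begin{lemma}\label{L:jung}
For each $\eta>0$ there are $N$ and $C$ such that, whenever $s\ge1$ and $k\ge Cs$,
there are contractions $a_1,\dots,a_{2N}\in\C^{k\times k}$ with the following
properties.
\begin{enumerate}
\item $\max_i\|a_i-X\|\ge1$ for every matrix $X$.
\item If $h_1,\dots,h_{2N}$ are matrices of rank at most $s$ with $\sum h_i=0$,
then $|\sum\tr(a_ih_i)|\le(\frac12+\eta)\sum\|h_i\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties survive padding with zeros, so assume $k=Nm$ with $m$ large. Take
$T_t$ as in \eqref{hastings}, indexed by $t\in{\mathbb Z}/N$, and put
$T=\diag(T_t)$ and $\delta=2Ns/m+3/\sqrt N$. Let $\Pi_1,\dots,\Pi_N$ be the spectral
projections of the cyclic block shift on $(\C^m)^N$, and let
$\Pi_{N+i}=T\Pi_iT^*$. Set $a_i=\sigma_i\Pi_i$, where $\sigma_i=1$ for $i\le N$ and
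$\sigma_i=-1$ for $i>N$. Then $\sum a_i=0$, so
$\sum\tr((a_i-X)a_i)=\sum\|a_i\|_1$. This proves (1).

If $Z,Z'\ge0$ are $m\times m$ matrices of rank at most $Ns$, then splitting off
their scalar parts and using \eqref{hastings} gives
\begin{equation}\label{smallset}
\sum_t\tr(T_tZ'T_t^*Z)\le\sum_t\tr\big((T_tZ'T_t^*+T_t^*Z'T_t)Z\big)
\le N\delta\|Z\|_2\|Z'\|_2 .
\end{equation}
Let $u_i\in\C^{k\times s}$ satisfy $\Pi_iu_i=u_i$. Put
$u_+=[u_1\ \cdots\ u_N]$ and $u_-=[u_{N+1}\ \cdots\ u_{2N}]$, and let
$Y=(u_+u_+^*)^{1/2}$ and $Y'=(u_-u_-^*)^{1/2}$. The matrices $Y$ and $T^*Y'T$ commute
with the shift. So they are block circulants, with blocks $y_j$ and $y_j'$ of
rank at most $Ns$. Polar decomposition and Cauchy-Schwarz give
\[
|\tr(T_{t+j}y_j'T_t^*y_j^*)|^2\le
\tr\big(T_{t+j}|y_j'^*|T_{t+j}^*|y_j^*|\big)\,\tr\big(T_t|y_j'|T_t^*|y_j|\big).
\]
Taking square roots, summing over $t$ and $j$, and using \eqref{smallset}, we obtain
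\[
\tr(Y'Y)\le N\delta\sum_j\|y_j\|_2\|y_j'\|_2\le\delta\|Y\|_2\|Y'\|_2 .
\]
By H\"older's inequality,
\begin{equation}\label{fid}
\|u_+^*u_-\|_1\le\|YY'\|_1\le\|Y^{1/2}\|_4\|Y^{1/2}Y'^{1/2}\|_2\|Y'^{1/2}\|_4
\le\sqrt\delta\,\|u_+\|_2\|u_-\|_2 .
\end{equation}

Now write $h_i=f_ig_i^*$ with $f_i,g_i\in\C^{k\times s}$ and
$\|f_i\|_2^2=\|g_i\|_2^2=\|h_i\|_1$. The block rows $f=[f_i]$ and $g=[g_i]$ satisfy
$fg^*=0$, so there is an orthogonal projection $P$ on $\C^{2Ns}$ with $fP=f$ and
$gP=0$. On the Hilbert space of block rows $u=[u_i]$ define
\[
{\bf P}u=uP,\qquad{\bf D}u=[u_iP_{ii}],\qquad\Pi u=[\Pi_iu_i],\qquad
\sigma u=[\sigma_iu_i].
\]
The last three operators commute, and $0\le{\bf D}\le I$. Let ${\bf C}$ be the
compression of ${\bf P}$ to the range of $\Pi$. For $u$ in this range,
$u_i^*u_j=0$ when $i\ne j$ and $\sigma_i=\sigma_j$. Therefore
$|\langle({\bf C}-{\bf D})u,u\rangle|\le2\|u_+^*u_-\|_1\le\sqrt\delta\,\|u\|_2^2$ by
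\eqref{fid}. Working on the range of $\Pi$, we find
\begin{align*}
\|(I-{\bf P})\Pi\sigma\Pi{\bf P}\|^2&=\|(I-{\bf C})^{1/2}\sigma{\bf C}^{1/2}\|^2
\le\|(I-{\bf C})\sigma{\bf C}\sigma\|\\
&\le\|(I-{\bf D}){\bf D}\|+2\sqrt\delta\le\tfrac14+2\sqrt\delta .
\end{align*}
Since $\sum\tr(a_ih_i)=\langle(I-{\bf P})\Pi\sigma\Pi{\bf P}f,g\rangle$, property (2)
follows on taking $N$, and then $C$, large.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{T:3}]
Apply Lemma \ref{L:jung} with $s=2Nr$. Choose nodes $z_1,\dots,z_{2N}$ whose
normalized Szeg\H{o} kernels have Gram matrix close to the identity. By the
matrix Pick theorem, any contractions, of any size, can then be interpolated at
these nodes in $H^\infty$ with norm at most $1+\eta$. For small $w>0$ put
\[
B=\frac{\Theta+w}{1+w\Theta},\qquad W_i=wa_i .
\]
Then $B(z_i)=w$ and $\Theta=(B-w)/(1-wB)\in H^\infty_B$. We take $w\le\eta$ so small
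that $\|B-\Theta\|_\infty\le\eta$.

Let $X+BG$ be an interpolant of norm $t$. Then $\|X\|\le t$, $\|G\|_\infty\le2t$, and
$G(z_i)=a_i-X/w$. Hence $\|X\|\le w(1+2t)$. By Lemma \ref{L:jung}(1),
$1\le\|G\|_\infty\le t+w(1+2t)$. Thus $\nu(\fD)\ge(1-\eta)/(1+2\eta)$.

In \eqref{LL} take $\psi=-\Theta/w$ and $F=BG_0$ with $G_0(z_i)=a_i$. Let $h$ be
admissible in \eqref{nuL} and put $h_i=h(z_i)/\Theta'(z_i)$. For every bounded
holomorphic $G$,
\[
\frac1{2\pi i}\int_\T\frac{Gh}\Theta\,dz=\sum_iG(z_i)h_i .
\]
So $\Lambda(h)=\sum\tr(a_ih_i)$, and $\sum\|h_i\|_1\le1+\eta$ by the choice of nodes.
The condition $L(h)=0$ reads $\int_\T(h/B)\,dz=0$, whence $\|\sum h_i\|_1\le\eta$.
Replace $h_1$ by $-\sum_{i>1}h_i$, which has rank at most $s$. Lemma
\ref{L:jung}(2) then gives $\nu_r(\fD)\le(\frac12+\eta)(1+2\eta)+\eta$. The ratio of
the two bounds tends to $2$ as $\eta\to0$.
\end{proof}

\subsection{Non-square and operator data}
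The bounds $\kappa$ and $2$ also hold when the $W_j$ are operators between Hilbert
spaces: compress to finite-dimensional subspaces, pad with zeros, and pass to a
weak limit of interpolants. For $k\times k'$ data, \eqref{upper} holds with
$\min\{k,k'\}$ in place of $k$. Indeed, after padding, $\Lambda(h)$ depends on only
$k$ columns and $k'$ rows of $h$, and the averaging over coordinates can be done
on the shorter side.

\subsection{More general kernels}
The factor $2$ is not an artifact of our choice of kernels. Let $\pi$ be a
completely contractive linear map from $H_B^\infty$ to $\C^{r\times r}$ which
depends only on the values at the nodes. Every vector in $\C^k\otimes\C^r$ lies in
$\cH\otimes\C^r$ for some $\cH$ of dimension at most $r$. So
$\|(\mathrm{id}\otimes\pi)(F)\|$ is at most the value of $\nu$ for some $r\times r$
compression of the data, and this is at most $\nu_r(\fD)$ by Proposition
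\ref{P:dual}. Any positive $r\times r$ kernel on the nodes for which \eqref{pick} is
a necessary condition at all matrix sizes yields such a map into
$\C^{nr\times nr}$. Hence no family of such kernels of size $o(k)$ can improve the
constant $2$ for all $B$.

\section{Proof of Theorem \ref{T:4}}\label{S:4}

The idea is that a single constraint with widely separated weights forces many
Taylor coefficients of a low-rank function to have low rank. Fix $r$ and
$0<\eta<1$.

\subsection{The construction}
The $p\times p$ matrix $T$ with zero diagonal and off-diagonal entries
$|i-j|^{-1}$ has norm tending to infinity with $p$. Its rows have norm at most
$\pi$, and so do its off-diagonal corners, by Hilbert's inequality. For large $p$,
the matrix $J=T^2/\|T\|^2$ therefore has small diagonal and nearly commutes with
all projections onto initial sets of coordinates. We fix $p$ so that
\begin{equation}\label{J}
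0\le J\le I,\qquad\|J\|=1,\qquad\|J-J_{<t}-J_{>t}\|\le\eta\quad(1\le t\le p),
\end{equation}
where $J_{<t}$ and $J_{>t}$ are the compressions to the indicated coordinates.

Choose integers $0=N_0<N_1<\dots<N_p$ recursively so that
\begin{equation}\label{N}
(2N_{t-1}+1)\rho_t\le\eta^2N_t,\qquad\text{where}\quad\rho_t=r\sum_{0\le s<t}(N_s+1).
\end{equation}
Let $\C^k=\bigoplus_{t=1}^p\C^{N_t}$ and $\xi_t(z)=N_t^{-1/2}(z,z^2,\dots,z^{N_t})^\top$.
The $k\times p$ function $\Xi=\bigoplus_t\xi_t$ is isometric on $\T$. With
$\Delta=\bigoplus_t\overline z^{N_t}I_{N_t}$, define
\[
\Lambda(h)=\int_\T\tr\big(\Delta(I+2\Xi J\Xi^*)h\big)\,dm,\qquad
L_\eps(h)=\wh h(0)+\sum_{t=1}^p\eps^t\,\wh h(N_t).
\]

\begin{proposition}\label{P:three}
We have $\lim_{\eps\downarrow0}\nu_k(L_\eps,\Lambda)=3$ and
$\limsup_{\eps\downarrow0}\nu_r(L_\eps,\Lambda)\le1+6\eta$.
\end{proposition}

\begin{proof}
Let $u$ be a unit vector with $Ju=u$. Then $h=\Xi uu^*\Xi^*\Delta^*$ is a polynomial
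with $h(0)=0$, $\|h\|_1=1$ and $\Lambda(h)=3=\|\Lambda\|$. Lemma \ref{L:limit} gives the
first claim.

If $\rank h\le r$, then $\rank\wh h(N)\le r(N+1)$ by \eqref{riesz}. If also
$L_\eps(h)=0$, then the matrix
\[
\sum_{s\ge t}\eps^{s-t}\wh h(N_s)=-\sum_{s<t}\eps^{s-t}\wh h(N_s)
\]
has rank at most $\rho_t$. Passing to a locally uniform limit of nearly extremal
functions as $\eps\to0$, we see that it suffices to prove $|\Lambda(h)|\le1+6\eta$
under the assumptions
\[
\|h\|_1\le1,\qquad\rank h\le r,\qquad\rank\wh h(N_t)\le\rho_t\quad(1\le t\le p).
\]
Factor $h=xy$ as in \eqref{riesz} and put $g=\Delta^*y^*$. Let $E_t$ be the
projection onto the range of the $t$th diagonal block of $\wh h(N_t)$, and let
$E=\bigoplus E_t$. Then $\langle(I-E)x,g\rangle=\int_\T\tr(\Delta(I-E)h)\,dm=0$, and so
\begin{equation}\label{sym}
\Lambda(h)=\langle(I+2\Xi J\Xi^*)x,g\rangle=\langle(2E+2\Xi J\Xi^*-I)x,g\rangle .
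\end{equation}

On $(L^2)^{p\times r}$, let $P_{\rm lo}$ retain in row $t$ the frequencies $j$ with
$|j|\le N_{t-1}$, and let $P_{\rm hi}$ retain those with $|j|>N_t$. Applying \eqref{J}
at each frequency gives
\begin{equation}\label{split}
\|J-P_{\rm lo}JP_{\rm lo}-P_{\rm hi}JP_{\rm hi}\|\le\eta .
\end{equation}
Row $t$ of $\Xi^*x$ has no frequency below $-N_t$, and row $t$ of $\Xi^*g$ has none
above $N_t$. So $P_{\rm hi}\Xi^*x$ has only positive frequencies and
$P_{\rm hi}\Xi^*g$ only negative ones. Hence $P_{\rm hi}JP_{\rm hi}$ contributes nothing
to \eqref{sym}.

If a row $f$ has frequencies in $[-N_{t-1},N_{t-1}]$, then by \eqref{N},
\[
\|E_t\xi_tf\|_2^2\le\|f\|_\infty^2\|E_t\xi_t\|_2^2
\le(2N_{t-1}+1)\|f\|_2^2\,\frac{\rho_t}{N_t}\le\eta^2\|f\|_2^2 .
\]
Thus the positive contraction $Q=\Xi P_{\rm lo}JP_{\rm lo}\Xi^*$ satisfies
$\|EQ\|\le\eta$. It follows that $0\le E+Q\le(1+2\eta)I$, and so
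$\|2E+2Q-I\|\le1+4\eta$. Together with \eqref{sym} and \eqref{split}, this gives
$|\Lambda(h)|\le1+6\eta$.
\end{proof}

\subsection{Realization by a data set}

\begin{proof}[Proof of Theorem \ref{T:4}]
By Proposition \ref{P:three} we can fix $\eps>0$ with $\nu_k(L_\eps,\Lambda)>3-\eta$ and
$\nu_r(L_\eps,\Lambda)<1+7\eta$. Put $d=N_p+1$ and $B=z^d$. There are a scalar
polynomial $\ell$ with $\ell(0)\ne0$ and a matrix polynomial $G$ such that
\[
L_\eps(h)=\operatorname{Res}_{z=0}\frac{\ell h}{z^d},\qquad
\Lambda(h)=\frac1{2\pi i}\int_\T\frac{\tr(Gh)}{z^{2d}}\,dz .
\]
Let $q$ be the Taylor polynomial of $1/\ell$ of order $d-1$, and for $\tau>0$ set
\[
\Theta(z)=\frac{z^{2d}+\tau q(z)}{1+\tau z^{2d}\,\overline{q(1/\overline z)}} .
\]
For small $\tau$ this is a Blaschke product with $\Theta(0)\ne0$. Its zeros are then
simple, because $z^{2d}/q$ has only finitely many critical values. Take these
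zeros as nodes and the values of $F=BG$ as data. Since $\Theta\equiv\tau q$ and
$\psi\equiv1$ modulo $z^d$, the first functional in \eqref{LL} equals
$\tau^{-1}L_\eps$. Since $\Theta\to z^{2d}$ uniformly on $\T$ as $\tau\to0$, the second
tends to $\Lambda$ in norm. By Proposition \ref{P:dual},
$\gamma_{z^d}(k,r)\ge(3-\eta)/(1+7\eta)$, and $\eta$ was arbitrary.
\end{proof}

\end{document}
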